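\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\He}{\mathrm{Herm}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\isajet{{\sc Isajet}}
\def\susygen{{\sc Susygen}}
\def\pythia{{\sc Pythia}}

\begin{document}

\begin{center}
{\Large\bf Closed-form SUSY mass parameters with error bounds\\[.5ex]
for the Snowmass benchmark models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The one-loop scalar masses and trilinear couplings of mSUGRA are expressed
in closed form through the low-scale top, bottom and tau Yukawa couplings,
with proven error bounds that extend to large $\tan\beta$. Without lepton
Yukawa and hypercharge couplings an exact solution is obtained for arbitrary
quark mixing. The results are applied to the points SPS~2 and SPS~4.
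\end{abstract}

\noindent
Ghodbane and Martyn\footnote{N Ghodbane, H-U Martyn, hep-ph/0201233. All
program output quoted here is taken from that paper.} compared \isajet,
\susygen\ and \pythia\ on the Snowmass Points and Slopes (SPS). Most masses
agreed to about 10\,\%. The two main exceptions are listed below, and the
authors left open which program to trust.

\begin{center}
\begin{tabular}{ll cccc c cc}
\hline
 & scenario & $m_0$ & $m_{1/2}$ & $A_0$ & $\tan\beta$ & & \isajet & \pythia\\
\hline
SPS 2 & focus point & 1450 & 300 & 0 & 10 & $\mu$ & 125 & 628\\
SPS 4 & large $\tan\beta$ & 400 & 300 & 0 & 50 & $m_A$ & 404 & 210\\
\hline
\multicolumn{9}{l}{\footnotesize dimensionful entries in GeV}
\end{tabular}
\end{center}

Later comparisons found a typical spread of 2--5\,\% and traced the two
difficult cases largely to the top and bottom Yukawa
couplings\footnote{B C Allanach, S Kraml, W Porod,
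hep-ph/0302102.\label{akp}}. The numerical running has since been taken to
three loops\footnote{I Jack, D R T Jones, A F Kord, hep-ph/0408128;
B C Allanach, A Bednyakov, R Ruiz de Austri, arXiv:1407.6130.}.
This note provides a reference that depends on no program: explicit
formulae whose distance from the true solution of the one-loop
renormalisation group equations (RGE's) is bounded by proof.

An exact solution is known when only the top coupling is
kept\footnote{L E Ib\'a\~nez, C L\'opez, C Mu\~noz, Nucl. Phys. B 256 (1985)
218. For large $\tan\beta$ see also M Carena et al, hep-ph/9402253, and
E G Floratos, G K Leontaris, hep-ph/9503455.}.
For arbitrary $y_t$ and $y_b$, Kounnas et
al\footnote{C Kounnas, I Pavel, G Ridolfi, F Zwirner, hep-ph/9502318,
appendix.} gave interpolating formulae in terms of the low-scale couplings.
This is the closest earlier work. Their numerical tests show errors of up to
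3\,\% without $y_\tau$ and up to 10\,\% with it. Feng and
Matchev\footnote{J L Feng, K T Matchev, hep-ph/0011356, appendix.} proved
that the focus point does not depend on $y_b$, neglecting $y_\tau$ and the
hypercharge difference of top and bottom.

With all three couplings, Codoban and
Kazakov\footnote{S Codoban, D I Kazakov, hep-ph/9906256.} obtained explicit
approximations. They report errors of 1--5\,\% in the squared squark masses,
about 5\,\% in $m_{H_u}^2$ and 10\,\% in $m_{H_d}^2$, and a poor description
of the sleptons. There is also a convergent scheme of nested
integrals\footnote{G Auberson, G Moultaka, hep-ph/9907204; D Kazakov,
G Moultaka, hep-ph/9912271.}, which has to be iterated numerically.

We use two known ideas. Soft terms can be obtained by differentiating the
running couplings with respect to their initial
values\footnote{G F Giudice, R Rattazzi, hep-ph/9706540; D I Kazakov,
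hep-ph/9812513.}. Also, on the line $A_0=-m_{1/2}$, $3m_0^2=m_{1/2}^2$ the
solution is explicit for any Yukawa
couplings\footnote{K Choi, K S Jeong, K Okumura, hep-ph/0504037, eq.~(3.4),
with the opposite sign convention for $A$.}.

\paragraph{Notation}
Let $g_0$ be the unified gauge coupling at the scale $Q_0$, and put
\[
z=\frac{g_0^2}{8\pi^2}\ln\frac{Q_0}{Q},\qquad Y_i=\frac{y_i^2}{g_0^2}
\quad(i=t,b,\tau),\qquad M=m_{1/2},\qquad \hat A=A_0+M .
\]
A prime means $d/dz$, and vectors are multiplied component by component.
Then $g_n^2=g_0^2/(1+b_nz)$ with $b=(33/5,1,-3)$, and
\begin{equation}\label{yuk}
Y'=Y(\gamma-aY),\quad \gamma_i=\sum_n\frac{c_{in}}{1+b_nz},\quad
a=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\quad
c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.
\end{equation}
The functions
\[
E_i=\prod_n(1+b_nz)^{c_{in}/b_n},\qquad F_i=\int_0^zE_i,\qquad
W=\frac{1}{F_bF_\tau}\int_0^z(F_\tau E_b-F_bE_\tau)
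\]
depend on the gauge couplings alone. The input Yukawa couplings are those at
the scale $Q$, in the combinations
\[
x_i=Y_iF_i/E_i,\qquad T_i=zY_i,\qquad \sigma=1+z\gamma-aT .
\]
Without Yukawa couplings a scalar with Casimirs $C_n$ has
$\bar m^2=m_0^2+M^2\sum_n(2C_n/b_n)[1-(1+b_nz)^{-2}]$. The third generation
and the Higgs doublets are shifted by three quantities $J_i$:
\begin{equation}\label{masses}
\begin{gathered}
m_{Q_3}^2=\bar m_Q^2-J_t-J_b,\qquad m_{U_3}^2=\bar m_U^2-2J_t,\qquad
m_{D_3}^2=\bar m_D^2-2J_b,\\
m_{L_3}^2=\bar m_L^2-J_\tau,\qquad m_{E_3}^2=\bar m_E^2-2J_\tau,\\
m_{H_u}^2=\bar m_L^2-3J_t,\qquad m_{H_d}^2=\bar m_L^2-3J_b-J_\tau .
\end{gathered}
\end{equation}

\paragraph{mSUGRA solution}
Suppose that the Yukawa couplings are finite between $Q$ and $Q_0$, and that
at $Q$
\begin{equation}\label{box}
z\le 1/5,\qquad x_t\le 1/7,\qquad x_b\le1/12,\qquad x_\tau\le1/12 .
\end{equation}
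Then for all real $m_0,M,A_0$ the solution of the one-loop RGE's is
\begin{align}
A&=\hat A\rho-M\sigma,\qquad\qquad \rho=1-aK,\label{A}\\
J&=(3m_0^2-M^2)K+\hat A^2K(\rho+\omega)-2M\hat A\,T\rho+M^2T(1+\sigma).
\label{J}
\end{align}
The numbers $K_i$ and $\omega_i$ do not depend on the soft parameters, and
they satisfy
\begin{equation}\label{bounds}
\begin{array}{r@{\;\le\;}c@{\;\le\;}l@{\qquad}r@{\;\le\;}c@{\;\le\;}l}
-0.033\,x_b & K_t/x_t-1 & 0.53\,x_bx_\tau, &
-0.045\,x_b & \omega_t & 0.105\,x_b,\\[.5ex]
-0.57\,x_\tau & K_b/x_b-1 & 0.033\,x_t-0.97\,Wx_\tau, &
-0.056 & \omega_b & 0.003,\\[.5ex]
2.9\,Wx_b & K_\tau/x_\tau-1 & 1.89\,x_b, &
0 & \omega_\tau & 0.135 .
\end{array}
\end{equation}
The proof is in sections 1 and 2. The midpoints of (\ref{bounds}) give a
closed formula, and the half widths give its guaranteed error.

The condition on $z$ means $M_3/m_{1/2}\le2.5$. The printed values for
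SPS~1--5 are about 2.2--2.4. For $z=0.19$ and $g_0^2=0.5$ the other
conditions allow $y_t\le0.99$, $y_b\le0.75$ and $y_\tau\le0.55$.

\paragraph{Quark sector}
If $g_1$ and the lepton Yukawa couplings are set to zero, there is no
remainder, even for complex $3\times3$ Yukawa matrices. With
$X_q=y_qy_q^\dagger/g_0^2$, the up-type trilinear matrix and the doublet mass
matrix are
\begin{equation}\label{flav}
\begin{aligned}
h_u&=\bar A\,y_u-\xi\,(3X_u+X_d+3\,\tr X_u)\,y_u,\\
m_Q^2&=\bar m_Q^2-\alpha\,(X_u+X_d)\\
&\quad+|\xi|^2\big(3X_u^2+3X_d^2+\{X_u,X_d\}
+3X_u\tr X_u+3X_d\tr X_d\big).
\end{aligned}
\end{equation}
Here $\bar A$, $\xi$ and $\alpha$ do not depend on the Yukawa couplings.
Section 3 gives these functions, the other soft terms and the proof, for the
boundary conditions of all nine SPS points. Thus the expansion of $m_Q^2$ in
$X_u$ and $X_d$ ends at second order for any $\tan\beta$. Earlier analytic
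solutions for such flavour coefficients assumed moderate
$\tan\beta$\,\footnote{G Colangelo, E Nikolidakis, C Smith,
arXiv:0807.0801.}.

For one generation, (\ref{flav}) shows that the $A_t$, $A_b$ and $m_0^2$
terms of Kounnas et al are exact in this limit. Their other scalar mass terms
become exact when, in their notation, the interpolations $a(x,y)\,x$ and
$a(x,y)\,y$ are replaced by $x+y/6$ and $y+x/6$.

\paragraph{SPS 2}
The coefficient of $m_0^2$ in $m_{H_u}^2$ is $1-9K_t$. Any focus point in the
range (\ref{box}) therefore has $|9x_t-1|<0.004$, which fixes $y_t(Q)$ to
0.2\,\%. This extends the result of Feng and Matchev to non-zero $y_\tau$ and
the true hypercharges. At SPS~2 the closed form gives the tree-level $\mu^2$
to better than $300~\GeV^2$ (section 4). The whole range
$\mu=125$--$628~\GeV$ corresponds to a change of 9\,\% in $y_t(Q)$, in line
with the known sensitivity$^{\ref{akp}}$.

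\paragraph{SPS 4}
For $y_b\simeq0.59$ the guaranteed errors are at most 0.3\,\% in the squared
squark masses and 0.5\,\% in $m_{H_u}^2$. They are at most 2\,\% in the stau
mass parameters and in $m_A$. The first two figures are about ten times
smaller than the estimates of Codoban and Kazakov. Their formulae, however,
start from high-scale couplings and reach closer to the fixed point.

At fixed $y_t$ and $y_\tau$, raising $y_b$ from 0.45 to 0.74 lowers $m_A$
from $429\pm4$ to $188\pm19~\GeV$. This covers the values of all three
programs, so one-loop running does not in itself make the Higgs bosons as
light as in \pythia.

\paragraph{Conclusions}
Equations (\ref{A})--(\ref{bounds}) give the one-loop mSUGRA soft terms with
all three Yukawa couplings and a proven error. We know of no earlier closed
form with such a guarantee. They do not improve on the physical accuracy of
the multi-loop programs. Two-loop running, thresholds and tadpoles are not
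covered by the bounds, and they generally exceed the errors quoted. No
program was run for this note; the numbers were evaluated by hand from the
formulae.

\clearpage
\section{mSUGRA scenario -- exact reduction}

We take all $Y_i>0$; vanishing couplings follow by continuity. In the
variables (\ref{masses}) the standard one-loop
equations\footnote{S P Martin, M T Vaughn, hep-ph/9311340.\label{mv}} are
\begin{equation}\label{soft}
A'=-M(z\gamma)'-a(YA),\qquad {\cal L}J=3m_0^2+M^2(z^2\gamma)'+A^2,
\end{equation}
with $A(0)=A_0$, $J(0)=0$ and ${\cal L}X=X'/Y+aX$. The expression
$3m_0^2+M^2(z^2\gamma_i)'$ is the sum of the three $\bar m^2$ at the vertex
$i$. The hypercharge trace term vanishes for universal masses.

Define $K$ by ${\cal L}K=1$ and $K(0)=0$. Then
\begin{equation}\label{rho}
K'=Y\rho,\qquad \rho'=-a(Y\rho),\qquad T'=Y\sigma,\qquad
\sigma'=(z\gamma)'-a(Y\sigma).
\end{equation}
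Since $\rho(0)=\sigma(0)=1$, the expression (\ref{A}) solves the first
equation in (\ref{soft}).

Let $D$ be the derivative with respect to $\ln\kappa$ under the common
rescaling $Y(0)\to\kappa Y(0)$. By (\ref{yuk}), $D\ln Y$ obeys the same
linear equation and initial condition as $\rho$, so $DY=Y\rho$. Put
$\omega=D\ln(K/Y)$, so that $DK=K(\rho+\omega)$. Applying $D$ to $K'=Y\rho$
gives the first line below, and (\ref{rho}) gives the other two:
\begin{align*}
{\cal L}(DK)&=\rho^2,\\
{\cal L}(T\rho)&=\sigma\rho+z\rho'+a(T\rho)=\sigma\rho,\\
{\cal L}\big(T(1+\sigma)\big)&=\sigma^2+(\sigma+aT)+z(z\gamma)'
=\sigma^2+1+(z^2\gamma)' .
\end{align*}
Hence ${\cal L}$ maps the right side of (\ref{J}) to
$3m_0^2+M^2(z^2\gamma)'+(\hat A\rho-M\sigma)^2$. That right side vanishes at
$z=0$, which proves (\ref{J}).

\section{mSUGRA scenario -- error bounds}

In this section $z\le1/5$ is the end point and $s\in(0,z]$ is the running
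variable. Write $k_i=K_i(z)$. Until section 2.5 we assume
\begin{equation}\label{H}
k_t\le0.144,\qquad k_b\le0.084,\qquad k_\tau\le0.097 .
\end{equation}
Then $\rho(z)>0$. By (\ref{rho}), $\rho$ grows as $s$ decreases from $z$, so
it stays positive. Therefore $K$ is increasing and $0<K_i(s)\le k_i$.

\subsection{Equations for the ratios}

Put $f_i=K_i/Y_i$, $\bar f_i=F_i/E_i$ and $\phi_i=f_i/\bar f_i=K_i/x_i$.
From (\ref{yuk}) and (\ref{rho}),
\begin{equation}\label{f}
f_i'=1-\gamma_if_i+u_i,\qquad u_i=\sum_ja_{ij}Y_j(f_i-f_j).
\end{equation}
Only differences of the $f_i$ multiply the Yukawa couplings, and this is why
the corrections are small. Integrating,
\begin{equation}\label{phi}
\phi_i=1+\av{u_i}_i,\qquad \av{u}_i=\frac1{F_i(s)}\int_0^sE_i\,u .
\end{equation}
In terms of $\eta=1-f_b/f_\tau$ and $\zeta=1-f_b/f_t$,
\begin{equation}\label{u}
u_t=\frac{K_b\,\zeta}{1-\zeta},\qquad u_b=-K_t\zeta-K_\tau\eta,\qquad
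u_\tau=\frac{3K_b\,\eta}{1-\eta}.
\end{equation}
Equation (\ref{f}) then gives
\begin{align}
\eta'&=(1-\eta)\,\delta-\frac{(1-3K_b-K_\tau)\eta-K_t\zeta}{f_\tau},&
\delta&=\gamma_b-\gamma_\tau=\frac{16/3}{1-3s}-\frac{4/3}{1+6.6s},
\label{eta}\\
\zeta'&=-(1-\zeta)\,\epsilon-\frac{(1-K_t-K_b)\zeta-K_\tau\eta}{f_t},&
\epsilon&=\gamma_t-\gamma_b=\frac{0.4}{1+6.6s}.\label{zeta}
\end{align}
Near the origin $f_i=s-\gamma_i(0)s^2/2+O(s^3)$. Hence $\eta=2s+O(s^2)$ and
$\zeta=-0.2s+O(s^2)$.

\subsection{Gauge integrals}

On $[0,1/5]$ one has $0<\gamma_b<\gamma_t\le16.3$ and
$3.27\le\gamma_\tau\le4.8$. For $p>0$ the function $(1-e^{-p})/p$ lies
between $1/(1+p)$ and $1/(1+p/2)$. It follows that
\begin{equation}\label{fbar}
\frac{s}{4.26}\le\bar f_{t},\bar f_{b}\le s,\qquad
\frac{s}{1+4.8s}\le\bar f_\tau\le\frac{s}{1+1.63s}.
\end{equation}
We also need
\begin{equation}\label{avg}
\av{s}_b\le\av{s}_t\le0.142,\qquad \av{3s/(1-3s)}_\tau\le0.624 .
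\end{equation}
The first inequality holds because $E_t/E_b$ increases. The average of an
increasing function grows with the upper limit, so the other two need only be
checked at $1/5$.

For $i=t,\tau$ we have $c_{i1}+6>b_1$, and so
\[
\gamma_i^2\ge\frac{c_{i1}(c_{i1}+6)}{(1+b_1s)^2}+\frac9{(1+s)^2}>-\gamma_i' .
\]
Thus $E_t$ and $E_\tau$ are positive, increasing and convex, and so are the
integrands in (\ref{avg}). The trapezoidal rule with step 0.025 bounds the
numerators from above. The midpoint rule with step 0.05 bounds the $F_i$ from
below. Table~\ref{tabE} gives $0.09663/0.6807<0.142$ and
$0.19296/0.3093<0.624$.

\begin{table}[h]\centering
\begin{tabular}{|c|cccccccc|}
\hline
$s$ & 0.025 & 0.050 & 0.075 & 0.100 & 0.125 & 0.150 & 0.175 & 0.200\\
\hline
$E_t$ & 1.2620 & 1.6044 & 2.0604 & 2.6820 & 3.5534 & 4.8185 & 6.7401 & 9.8398\\
$E_\tau$ & 1.1227 & 1.2513 & 1.3863 & 1.5283 & 1.6777 & 1.8348 & 2.0001 & 2.1738\\
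\hline
\end{tabular}
\caption{Gauge factors entering (\ref{avg})}\label{tabE}
\end{table}

\subsection{Bounds on $K$}

We claim that on $(0,z]$
\begin{equation}\label{bar}
1.5s<\eta<3s,\qquad -0.23s<\zeta<3k_\tau s .
\end{equation}
This holds for small $s$. Up to and including a first point of equality,
(\ref{phi}), (\ref{u}) and (\ref{avg}) give
\begin{equation}\label{phib}
\begin{gathered}
-0.0327\,k_b\le\phi_t-1\le0.453\,k_bk_\tau,\qquad
-0.488\,k_\tau\le\phi_b-1\le0.0327\,k_t,\\
0\le\phi_\tau-1\le1.872\,k_b .
\end{gathered}
\end{equation}
With (\ref{H}) and (\ref{fbar}) this implies
\begin{equation}\label{crude}
\begin{gathered}
0.997\le\phi_t\le1.004,\qquad 0.95\le\phi_b\le1.005,\qquad
1\le\phi_\tau\le1.158,\\
f_t\ge0.234s,\qquad f_b\ge0.223s .
\end{gathered}
\end{equation}
Note that $\delta\ge4+16s$. Also $(1-3s)\delta=4+12.8s/(1+6.6s)$ is concave,
and its tangent at $s=0.18$ shows that it is at most $4.572+2.675s$. At a
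first point of equality, (\ref{eta}) and (\ref{zeta}) would therefore give
\begin{align*}
\eta&=3s: & \eta'&\le4.572+2.675s-1.911\,(1+1.63s)/1.158<3,\\
\eta&=1.5s: & \eta'&\ge(1-1.5s)(4+16s)-1.534\,(1+4.8s)>1.5,\\
\zeta&=3k_\tau s: & \zeta'&\le3\,(1-0.772)\,k_\tau/0.234<3k_\tau,\\
\zeta&=-0.23s: & \zeta'&\ge-0.4+0.23\cdot0.772/1.004>-0.23 .
\end{align*}
In each case the slope is incompatible with reaching the boundary from the
inside. This proves (\ref{bar})--(\ref{crude}) on the whole interval.

It remains to obtain the terms with $W$. From (\ref{u}) and (\ref{bar}),
$\phi_b-1\le0.034s$. The limit $Y\to0$ of (\ref{bar}) gives
$\bar f_\tau-\bar f_b\ge1.5s\bar f_b$. Together with $\phi_\tau\ge1$ these
yield
\[
f_\tau-f_b\ge\bar f_\tau-\bar f_b-0.034s\bar f_b
\ge0.97\,(\bar f_\tau-\bar f_b).
\]
By (\ref{yuk}), $Y_j/E_j$ decreases, so $Y_j(s)\ge Y_j(z)E_j(s)/E_j(z)$. At
the end point this gives
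\[
\av{Y_b(f_\tau-f_b)}_\tau\ge0.97\,Wx_b,\qquad
\av{Y_\tau(f_\tau-f_b)}_b\ge0.97\,Wx_\tau .
\]
Hence $\phi_\tau-1\ge2.9\,Wx_b$ and $\phi_b-1\le0.0327k_t-0.97\,Wx_\tau$.
Inserting $k_i=\phi_ix_i$ and (\ref{crude}) here and in (\ref{phib}) gives
the left column of (\ref{bounds}).

\subsection{Bounds on $\omega$}

Apply $D$ to (\ref{f}), using $Df=f\omega$ and $DY=Y\rho$. The result is
\begin{align*}
f_t\omega_t'&=-(1-K_b)\,\omega_t-K_b\omega_b+K_b\rho_b\,\zeta/(1-\zeta),\\
f_b\omega_b'&=-(1-K_t-K_\tau)\,\omega_b-K_t\omega_t-K_\tau\omega_\tau
-K_t\rho_t\zeta-K_\tau\rho_\tau\eta,\\
f_\tau\omega_\tau'&=-(1-3K_b)\,\omega_\tau-3K_b\omega_b
+3K_b\rho_b\,\eta/(1-\eta).
\end{align*}
We claim that
\begin{equation}\label{om}
-0.22k_bs<\omega_t<0.52k_bs,\qquad -0.28s<\omega_b<0.013s,\qquad
0<\omega_\tau<\frac{0.27s}{1-3s}.
\end{equation}
This holds for small $s$, since (\ref{phi}) gives $\omega_i=O(s^2)$ and
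$\omega_\tau=2Y_b(0)s^2+O(s^3)$.

From $\rho_i\le1-a_{ii}K_i$ we have $K_t\rho_t\le1/24$, $K_b\rho_b\le1/24$
and $K_\tau\rho_\tau\le1/16$. The earlier bounds also give
\[
0.255\le\rho_b\le1,\qquad -0.23s\le\frac{\zeta}{1-\zeta}\le0.31s,\qquad
f_\tau\ge0.946\,s\,(1-3s).
\]
At a first point of equality in (\ref{om}), the six cases in order would give
\begin{align*}
f_t\omega_t'/(k_bs)&\ge0.916\cdot0.22-0.013-0.23>-0.234\cdot0.22,\\
f_t\omega_t'/(k_bs)&\le-0.916\cdot0.52+0.28+0.31<0.234\cdot0.52,\\
f_b\omega_b'/s&\ge0.759\cdot0.28-0.0063-0.0655-0.291/24-3/16
>-0.223\cdot0.28,\\
f_b\omega_b'/s&\le-0.759\cdot0.013+0.0027+0.23/24<0.223\cdot0.013,\\
f_\tau\omega_\tau'/s&\ge3K_b\,(0.255\cdot1.5-0.013)>0,\\
(1-3s)f_\tau\omega_\tau'/s&\le-0.748\cdot0.27+0.252\cdot0.28+3/8
<0.946\cdot0.27 .
\end{align*}
By the lower bounds on the $f_i$, each slope is again incompatible with
reaching the boundary. This proves (\ref{om}). Taking $s=z\le1/5$ and
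$k_b\le1.005x_b$ gives the right column of (\ref{bounds}).

\subsection{Range of validity}

Finally we derive (\ref{H}) from (\ref{box}). For $0<\lambda<1$ let
$Y^\lambda$ solve (\ref{yuk}) with $Y^\lambda(z)=\lambda Y(z)$. The vector
$r=\ln(Y^\lambda/Y)$ obeys $r'=a\big(Y(1-e^r)\big)$ with $r(z)=\ln\lambda<0$.
As $s$ decreases, $r$ decreases at a rate of at most $aY$. So $Y^\lambda$
exists on $[0,z]$ and $Y^\lambda\le\lambda Y$.

The corresponding $k_i$ are continuous on $0<\lambda\le1$ and tend to zero
with $\lambda$. Whenever (\ref{H}) holds, (\ref{crude}) and (\ref{box}) give
\[
k_t\le\frac{1.004}{7}<0.144,\qquad k_b\le\frac{1.005}{12}<0.084,\qquad
k_\tau\le\frac{1.158}{12}<0.097 .
\]
Equality in (\ref{H}) is thus never reached, and (\ref{H}) holds at
$\lambda=1$. This completes the proof of (\ref{bounds}).

\section{Quark sector -- exact solution}

\subsection{General theory}

Let $y^{ijk}$ and $h^{ijk}$ be the symmetric Yukawa and trilinear tensors,
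both divided by a reference coupling $g_0$. For a matrix $X$ and symmetric
tensors $u,w$ define
\[
(X\cdot u)^{ijk}=X^i_lu^{ljk}+X^j_lu^{ilk}+X^k_lu^{ijl},\qquad
(u,w)^i_j=\tfrac12u^{ipq}(w^{jpq})^* .
\]
Put $P=(y,y)$, $v=P\cdot y$ and $R=(v,y)$. Let $\bar m^2$ be a diagonal
solution of the scalar mass RGE's with the Yukawa and trilinear terms removed.

Assume that every coupling $y^{ijk}$ which is present has the same values of
\[
\gamma=2\sum_n\frac{g_n^2}{g_0^2}\,C_n^{ijk},\qquad
\Gamma=2\sum_n\frac{g_n^2}{g_0^2}\,M_nC_n^{ijk},\qquad
\bar\Sigma=\bar m_i^2+\bar m_j^2+\bar m_k^2,
\]
where $C_n^{ijk}$ is the sum of the three Casimirs. The one-loop
RGE's$^{\ref{mv}}$ then read
\begin{equation}\label{gen}
\begin{gathered}
y'=\tfrac12(\gamma y-v),\qquad
h'=\tfrac12(\gamma h-P\cdot h)-(h,y)\cdot y-\Gamma y,\\
(m^2-\bar m^2)'=-\He\,(m^2\cdot y,y)-(h,h),
\end{gathered}
\end{equation}
where $\He$ is the hermitian part. For a $U(1)$ charge $q$ there is a further
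term proportional to $\tr q\,(m^2-\bar m^2)$. It vanishes on the solution
below, because $\tr q\,(u,y)=0$ by gauge invariance of $y$.

We claim that (\ref{gen}) is solved by
\begin{equation}\label{sol}
h=\bar A\,y-\xi\,v,\qquad m^2=\bar m^2-\alpha P+|\xi|^2R,
\end{equation}
whenever
\begin{equation}\label{coef}
\bar A'=-\Gamma,\qquad \xi'=\bar A-\gamma\xi,\qquad
\alpha'=\bar\Sigma+|\bar A|^2-\gamma\alpha .
\end{equation}

For hermitian $X$ the definitions give $(X\cdot u,w)-(u,X\cdot w)=[X,(u,w)]$.
Taking $X=P$ and $u=w=y$ shows that $R$ is hermitian. Taking $X=P$, $u=v$ and
$w=y$ then shows that $\He\,(P\cdot v,y)=(v,v)$. Consequently
\[
P'=\gamma P-R,\qquad v'=\tfrac32\gamma v-R\cdot y-\tfrac12P\cdot v,\qquad
R'=2\gamma R-\He\,(R\cdot y,y)-(v,v).
\]

Insert (\ref{sol}) in the equation for $h$, with $(h,y)=\bar AP-\xi R$. The
terms $R\cdot y$ and $P\cdot v$ cancel between the two sides. The terms in
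$y$ and $v$ cancel by the first two equations of (\ref{coef}).

In the equation for $m^2$ the right side becomes
\[
-(\bar\Sigma+|\bar A|^2)P+\big(\alpha+2\,\mathrm{Re}\,\bar A\xi^*\big)R
-|\xi|^2\big[\He\,(R\cdot y,y)+(v,v)\big].
\]
The left side is
\[
-(\alpha'+\gamma\alpha)P+\big(\alpha+(|\xi|^2)'+2\gamma|\xi|^2\big)R
-|\xi|^2\big[\He\,(R\cdot y,y)+(v,v)\big].
\]
They agree by (\ref{coef}), which proves the claim.

\subsection{SPS boundary conditions}

The assumption holds in the MSSM with $g_1=0$, no lepton Yukawa couplings,
and $\bar m^2$ depending only on the $SU(3)\times SU(2)$ Casimirs. There
$P_Q=X_u+X_d$ and $v_u=(3X_u+X_d+3\,\tr X_u)\,y_u$, and likewise for $v_d$.
Since $R_Q=v_uy_u^\dagger+v_dy_d^\dagger$, (\ref{sol}) gives (\ref{flav}).
The initial values for (\ref{coef}) are in table~\ref{tabBC}. For mSUGRA with
real parameters the solution is
\[
\bar A=A_0-Mz\gamma,\qquad \xi=\hat A\,\frac FE-Mz,\qquad
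\alpha=(3m_0^2+\hat A^2-M^2)\frac FE-2MA_0z+M^2z^2\gamma .
\]

\begin{table}[h]\centering
\begin{tabular}{|l|ccc|}
\hline
scenario & $\bar A(0)$ & $\xi(0)$ & $\alpha(0)$\\
\hline
SPS 1--6, any gaugino masses & $A_0$ & 0 & 0\\
SPS 7 \& 8, GMSB, $Q_0=M_{mess}$ & 0 & 0 & 0\\
SPS 9, AMSB & $\gamma\xi$ & $g_0^2m_{3/2}/16\pi^2$ & $\gamma\xi^2$\\
\hline
\end{tabular}
\caption{Initial values for the exact quark sector solution}\label{tabBC}
\end{table}

\section{SPS 2 \& 4 -- mSUGRA scenarios}

We take $z=0.19$, for which $M_3/m_{1/2}=2.33$. With Simpson's rule for the
integrals,
\[
F/E=(0.07195,\ 0.07293,\ 0.13702),\quad
z\gamma=(2.9086,\ 2.8749,\ 0.6307),\quad W=0.218 .
\]
The coefficients of $M^2$ in $\bar m^2_{Q,U,D,L,E}$ are 4.3633, 3.9834,
3.9347, 0.4773 and 0.1460. We use $g_0^2=0.5$ to convert $x_i$ to $y_i$, and
the tree-level relations
\[
\mu^2=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}-\frac{M_Z^2}2,
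\qquad m_A^2=\frac{m_{H_d}^2-m_{H_u}^2}{|\cos2\beta|}-M_Z^2 .
\]
The low-scale Yukawa couplings of the programs were not published with the
spectra, so the $x_i$ below are representative inputs.

\subsection{Spectrum \& parameters of SPS 2}

For $\tan\beta=10$ take $x_b=0.0025$ and $x_\tau=0.003$. Setting $K=x$ and
$\omega=0$ in (\ref{J}) gives
\[
\mu^2=(-2.150+21.21\,x_t-4.41\,x_t^2)~\TeV^2 .
\]
By (\ref{bounds}), $|K_t-x_t|<1.2\cdot10^{-5}$. The total remainder in
$\mu^2$ is less than $300~\GeV^2$, which is below the rounding of the
coefficients. The values $\mu=125$ and $628~\GeV$ correspond to $x_t=0.104$
and $0.123$.

\subsection{Spectrum \& parameters of SPS 4}

For $\tan\beta=50$ take $x_t=0.11$ and $x_\tau=0.075$, that is
$y_t\simeq0.87$ and $y_\tau\simeq0.52$. The central values in
table~\ref{tab4} use the midpoints of (\ref{bounds}). The errors cover all
values allowed by (\ref{bounds}). The two programs are shown for orientation
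only, since their couplings and higher order terms differ from ours.

\begin{table}[h]\centering
\begin{tabular}{|l|ccc|cc|}
\hline
$x_b$ & 0.03 & 0.05 & 0.08 & \isajet & \pythia\\
$y_b$ & 0.45 & 0.59 & 0.74 & 7.58 & 6.2\\
\hline
$J_t$ & $110.46\pm0.13$ & $109.94\pm0.21$ & $109.15\pm0.33$ & & \\
$J_b$ & $32.24\pm0.34$ & $52.32\pm0.60$ & $80.35\pm1.08$ & & \\
$J_\tau$ & $42.32\pm1.21$ & $42.47\pm1.69$ & $42.65\pm2.39$ & & \\
\hline
$m_{Q_3}$ & $640.3\pm0.4$ & $624.9\pm0.7$ & $602.7\pm1.2$ & 640.1 & 584.6\\
$m_{U_3}$ & $545.5\pm0.3$ & $546.5\pm0.4$ & $547.9\pm0.7$ & 556.8 & 540.7\\
$m_{D_3}$ & $670.6\pm0.6$ & $639.9\pm1.0$ & $594.5\pm1.9$ & 673.4 & 571.2\\
$m_{L_3}$ & $400.8\pm1.6$ & $400.6\pm2.2$ & $400.4\pm3.0$ & 394.7 & 441.1\\
$m_{E_3}$ & $297.5\pm4.1$ & $297.0\pm5.8$ & $296.4\pm8.2$ & 289.5 & 382.8\\
$A_t$ & $-533.0\pm0.4$ & $-523.3\pm0.6$ & $-508.6\pm1.0$ & $-552.2$ & $-614.3$\\
$\mu$ & $352.6\pm0.6$ & $350.4\pm0.9$ & $346.9\pm1.5$ & 377.0 & 434.8\\
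$m_A$ & $429.2\pm3.1$ & $349.5\pm6.0$ & $188\pm19$ & 404.4 & 209.8\\
\hline
\end{tabular}
\caption{SPS 4 parameters (GeV) and shifts $J_i$ ($10^3~\GeV^2$) from the
closed form, with bounds on the distance from the exact one-loop solution}
\label{tab4}
\end{table}

\end{document}
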